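\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{satz}{Theorem}[section]
\newtheorem{theorem}[satz]{Theorem}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{cor}[satz]{Corollary}
\newtheorem{thmdef}[satz]{Theorem/Definition}
\theoremstyle{definition}
\newtheorem{definition}[satz]{Definition}
\newtheorem{remark}[satz]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\leqs}{\leqslant}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dep}{dep}

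\title{Simple groups with a BN-pair of almost any type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that every Coxeter system of finite rank without the label $5$ is the Weyl group of a BN-pair in a non-linear simple group. The label $5$ is allowed outside three diagrams of rank $3$, one of which is the known obstruction $H_3$. A single countable torsion-free simple group has BN-pairs of all these types.
\end{abstract}

\section{Introduction}

Tits \cite{Tits77} proved that a finite Coxeter group is the Weyl group of a BN-pair exactly when its diagram does not contain $H_3$. This condition is also necessary for infinite Coxeter groups. The blueprints of Ronan and Tits \cite{RT} produce thick buildings under the same condition, but they do not produce transitive groups. Kac--Moody groups \cite{Tits87} realize the diagrams with labels $2,3,4,6,\infty$, and their twisted forms \cite{Hee} some diagrams with the label $8$. Simplicity is known for many Kac--Moody groups \cite{CR}, and for automorphism groups of right-angled and of certain hyperbolic buildings \cite{C,HP}.

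In rank $2$, Ghadernezhad and Tent \cite{GT} found simple non-algebraic groups with a BN-pair for every finite dihedral Weyl group of order at least $6$ (see also \cite{EGT}). They asked for similar results in higher rank and for non-spherical buildings. We show that such groups exist for \emph{every} diagram which has no subdiagram of rank $3$ with labels $(2,3,5)$, $(2,4,5)$ or $(2,5,6)$. The first of these is $H_3$. So for diagrams avoiding the other two, Tits' condition is the only restriction on the Weyl group of a BN-pair, even in a simple group.

The difficulty lies in mixed diagrams. Residues of type $A_3$ or $B_3$ force coordinates from a field on the neighbouring panels, while the polygons for labels such as $7$ have to be constructed freely. Carrying the coordinates around these polygons produces holonomy, which can obstruct amalgamation. Our main task is to remove the unipotent part of this holonomy, starting from an arbitrary chamber, when the polygons are sparse.

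Several ingredients are borrowed. Sparseness is measured by Tent's predimension \cite{Tent}, which goes back to Hrushovski \cite{Hr}. Free completions of polygons are due to Tits \cite{Tits77}. Section~\ref{s:amalg} is a version of the construction in \cite{RT} in which the blueprint varies from residue to residue. Amalgamating over all finite subsets of an index set follows Shelah's independent systems \cite{Sh}. No model theory is needed to read the proofs.

The classification is not quite complete. We leave open those $H_3$-free diagrams in which the edge labelled $4$ or $6$ of a subdiagram $(2,4,5)$ or $(2,5,6)$ is connected to an $A_3$ or $B_3$ through edges labelled $3$, $4$, $6$.

\section{Buildings and BN-pairs of arbitrary type}

Let $(W,S)$ be a Coxeter system of finite rank with labels $m_{st}$. An \emph{edge} is a pair $\{s,t\}$ with $m_{st}\geq3$, and subdiagrams are always full. Buildings are $W$-metric spaces and need not be thick. Our reference is \cite{AB}, whose Chapter~6 contains the following fact due to Tits.

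\begin{thmdef}\label{t:BN}
A group has a BN-pair of type $(W,S)$ if and only if it acts on a thick building of this type so that it is transitive on the pairs of chambers at each given Weyl distance, and the stabilizer of some apartment is transitive on that apartment. The subgroup $B$ is then a chamber stabilizer.
\end{thmdef}

Consider the graph on $S$ formed by the edges labelled $3$, $4$ or $6$. Call a vertex \emph{rigid} if its component in this graph contains a subdiagram of $(W,S)$ of type $A_3$ or $B_3$. The edges of this graph between rigid vertices are \emph{algebraic}. All other edges of the diagram are \emph{free}.

\begin{definition}
$(W,S)$ is \emph{admissible} if it has no subdiagram $H_3$, and $m_{tu}\neq2$ whenever $m_{st}=5$ and $\{s,u\}$ is algebraic.
\end{definition}

Here is our main result.

\begin{theorem}\label{t:main}
Every countable torsion-free group is contained in a countable torsion-free simple group $G$ which has a BN-pair of type $(W,S)$ for every admissible Coxeter system $(W,S)$ of finite rank. The group $G$ is not linear, and in each of these BN-pairs $B$ has no non-trivial soluble normal subgroup.
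\end{theorem}

There is no thick building of type $H_3$ \cite{Tits77}, so we obtain:

\begin{cor}
Suppose that $(W,S)$ has no subdiagram with labels $(2,4,5)$ or $(2,5,6)$, or that it has no subdiagram $A_3$ or $B_3$. Then the following are equivalent:
\begin{enumerate}
\item some group has a BN-pair of type $(W,S)$;
\item some non-linear simple group has a BN-pair of type $(W,S)$;
\item $(W,S)$ has no subdiagram $H_3$.
\end{enumerate}
\end{cor}

From now on $(W,S)$ is admissible. For $J\subseteq S$ let $\st(J)$ be the set of vertices not joined to any element of $J$ by a free edge. Call $J$ a \emph{clique} if it contains no free edge. Every irreducible component of a spherical subset is a clique or a free edge. For an edge $e$ let $e^\perp$ be the set of vertices outside $e$ which commute with both its ends. An edge is \emph{long} if its label is $5$, or is finite and at least $7$. A free edge $e$ labelled $3$, $4$ or $6$ has no rigid end, and so $\st(e)=e^\perp$.

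Let $D(w)=\{s:\ell(ws)<\ell(w)\}$ be the set of descents of $w\in W$. For a long edge $e$ write $w=w_0p$ with $p\in W_e$ and $w_0$ minimal in $wW_e$, and put $\dep_e(w)=\ell(p)$. This number does not change when $w$ is multiplied on the right by an element of $e^\perp$. Put $r_e=2$ if the label of $e$ is $5$, and $r_e=3$ otherwise. Say that $e$ is \emph{deep} for $w$ if $\dep_e(w)>r_e$. Let $E(w)$ be the set of deep edges, and put
\[\kappa(w)=\ell(w)-\sum_{e\in E(w)}\bigl(\dep_e(w)-r_e-1\bigr).\]

\begin{lemma}\label{l:deep}
Let $E=E(w)$, and let $\bar E\subseteq S$ be the union of these edges.
\begin{enumerate}
\item If $e\in E$, then $D(w)\subseteq e\cup e^\perp$.
\item If $e,e'\in E$ are distinct, then $e'\subseteq e^\perp$.
\item Let $w'\in wW_{\bar E}$. If $E\subseteq E(w')$, then $E(w')=E$ and $\kappa(w')=\kappa(w)$. Otherwise $\kappa(w')<\kappa(w)$. In both cases $\kappa(w'u)<\kappa(w)$ for $u\in D(w)\setminus\bar E$.
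\end{enumerate}
\end{lemma}

\begin{proof}
We use the geometric representation, with roots of norm $1$. Two positive roots with inner product at most $-1$ cannot both be made negative by one element of $W$, because infinitely many roots are positive combinations of them.

1. Let $e=\{s,t\}$ have label $m$, put $\theta=\pi/m$, and write $w=w_0p$ as above. Suppose that $u\in D(w)$ is not in $e\cup e^\perp$. Let $p',p''$ be the two elements of $W_e$ of length $r_e$. They lie below $p$ in the Bruhat order, so $p\alpha_u-p'\alpha_u$ and $p\alpha_u-p''\alpha_u$ are non-negative combinations of $\alpha_s,\alpha_t$. Hence $w_0$ makes both $p'\alpha_u$ and $p''\alpha_u$ negative. Put $a=-(\alpha_u,\alpha_s)$, $b=-(\alpha_u,\alpha_t)$ and $q=a^2+b^2+2ab\cos\theta$. The projection of $\alpha_u$ to the plane of $\alpha_s,\alpha_t$ has squared norm $q/\sin^2\theta$, and $p'^{-1}p''$ rotates this plane by $2r_e\theta$. So
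\[(p'\alpha_u,p''\alpha_u)=1-2q\,\sin^2(r_e\theta)/\sin^2\theta.\]
If $m\geq7$, then $q\geq1/4$ and $\sin3\theta\geq2\sin\theta$. If $m=5$, then $q\geq1/2$ since $H_3$ is excluded, and $\sin^22\theta\geq2\sin^2\theta$. In both cases the inner product is at most $-1$, a contradiction.

2. Let $e'=\{s',t'\}$ with $s'\in D(w)$. If $s'\in e^\perp$, then $e$ is deep for $ws'$, which has the descent $t'$. By part 1, $t'\in e^\perp$. Otherwise $e=\{s',t\}$ with $t\neq t'$, and $ws'$ makes $t\alpha_{s'}$ and $t'\alpha_{s'}$ negative. The inner product of these roots is at most $1-4\cos^2(\pi/5)<-1$, a contradiction.

3. If $E\subseteq E(w')$, any further deep edge of $w'$ commutes with $\bar E$, and so would be deep for $w$. Let $w_0$ now be minimal in $wW_{\bar E}$. Then
\[\kappa(w')\leq\ell(w_0)+\sum_{e\in E}\min\{\dep_e(w'),r_e+1\},\]
with equality if $E(w')=E$. For $w'u$ the same bound holds with $\ell(w_0)-1$ in place of $\ell(w_0)$.
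\end{proof}

\section{Sparse polygons}

Fix an integer $m\geq3$. Graphs are bipartite, and subgraphs need not be induced. For a finite subgraph $Y$ of $R$, with $|Y|$ vertices and $\|Y\|$ edges, put
\[\delta(Y)=(m-1)|Y|-(m-2)\|Y\|\]
as in \cite{Tent}. For $m=7$, and only then, we also need for each vertex $x$ of $R$ the function
\[\delta_x(Y)=2|Y|-2\|Y\|+\lambda_x(Y).\]
Here $\lambda_x(Y)$ counts the vertices of $Y$ whose type differs from that of $x$ and which are not neighbours of $x$ in $R$. Write $\delta(Y/A)=\delta(Y)-\delta(Y\cap A)$, and likewise for $\delta_x$.

\begin{definition}
The graph $R$ is \emph{sparse} if $\delta(Y)\geq2m$ and $\delta_x(Y)\geq5$ for all $x$ and all finite $Y$ containing a cycle. A subgraph $A$ is \emph{strong}, written $A\leqs R$, if $\delta(Y/A)\geq0$ and $\delta_x(Y/A)\geq0$ for all finite $Y$ and all $x\in A$.
\end{definition}

A sparse graph has girth at least $2m$, and $\leqs$ is transitive. If $A\leqs R$, then an \emph{arc} over $A$, that is, a path which has only its ends in $A$, has length at least $m-1$. A forest $Y$ with $k$ components has $\delta(Y)=(m-1)k+\|Y\|$ and $\delta_x(Y)=2k+\lambda_x(Y)$. It follows that in a sparse graph the following are strong: the empty graph, a vertex, an edge, a $2m$-cycle, and two vertices at distance $m+1$.

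\begin{lemma}\label{l:free}
Let $R=R_1\cup R_2$ and $R_0=R_1\cap R_2$.
\begin{enumerate}
\item If $R_0\leqs R_2$, then $R_1\leqs R$.
\item If $R_1,R_2$ are sparse, $R_0$ is strong in both, and $R$ has girth at least $2m$, then $R$ is sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=7$ call the vertices of the type of $x$ points and the others lines. Let $\phi$ be defined like $\delta_x$, but counting all lines. Then $2\phi(Y)-\delta(Y)$ is the number of edges minus twice the number of points. So $2\phi(Y/A)\geq\delta(Y/A)$ if all points of $Y$ outside $A$ have degree at least $2$ in $Y$. Deleting a vertex of degree at most $1$ increases neither $\phi$ nor $\delta_x$. Write $Y_i=Y\cap R_i$.

1. Only $\delta_x$ with $x\in R_1\setminus R_0$ needs an argument. Here $\delta_x(Y/R_1)=\phi(Y_2/R_0)$, which is non-negative by the preceding remarks.

2. Suppose that $Y$ contains a cycle and $\delta(Y)<2m$. We have $\delta(Y_0)\leq\delta(Y_i)\leq\delta(Y)$ for $i=1,2$. So $Y_1,Y_2$ are forests and $Y_0$ has at most two components. Then $Y$ has only one cycle, and $\delta(Y)$ is at least its length, a contradiction.

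Now let $m=7$, let $x\in R_1$, and suppose that $Y$ contains a cycle and $\delta_x(Y)\leq4$. If $Y$ contains neighbours of $x$, add $x$ and its edges to them. Then successively delete the vertices of degree at most $1$. Now $\phi(Y)\geq\delta(Y)/2\geq7$, so $x$ has degree at least $3$ in $Y$. As $\delta_x(Y_1)\leq4$, the graph $Y_1$ is a forest and $\lambda_x(Y_1)\leq2$.

If $x\in R_0$, then $Y_2$ is also a forest and $Y_0$ has at most two components. So $Y$ has only one cycle, which is incompatible with the degrees. If $x\notin R_0$, follow three branches of $Y_1$ from $x$ until they reach $R_0$. Their total length $l$ satisfies $6(l-2)\geq5l$, since $R_0\leqs R_1$. Hence they contain at least $(l-6)/2\geq3$ lines not adjacent to $x$, a contradiction.
\end{proof}

\begin{cor}\label{c:complete}
Every countable connected non-empty sparse graph $A$ is strong in a countable sparse generalized $m$-gon in which each vertex lies on infinitely many edges outside $A$.
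\end{cor}

\begin{proof}
Keep adding pendant edges, and paths of length $m-1$ between vertices at distance $m+1$. Lemma~\ref{l:free} applies at each step.
\end{proof}

We shall amalgamate several buildings at once. A \emph{bouquet} is a union $X$ of finitely many \emph{members} $\Delta_i$, each a building of type $(W,S)$ or a single chamber. We require that the family be closed under intersection, and that inclusions between members be isometric. In particular there is a chamber $c$ common to all members, and we fix one.

Every $y\in X$ has a Weyl distance from $c$, whose descents and deep edges we attribute to $y$. The \emph{gate} of a residue is its chamber closest to $c$. For a descent $s$ of $y$, let $y_s$ be the gate of the $s$-panel of $y$. A residue $R$ of $X$ is the union of all the residues $R_i$ of members with a given type and a given gate.

If the type of $R$ is a free edge with finite label $m$, we view $R$ as a graph whose vertices are panels and whose edges are chambers. Let $R_i^-$ be the union of the $R_j$ with $\Delta_j\subsetneq\Delta_i$. The bouquet is \emph{sparse} if, for all such $R$, each $R_i$ is sparse and $R_i^-\leqs R_i$. In particular this defines sparse buildings. The \emph{stratum} of a vertex or edge of $R$ is the smallest member containing it.

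\begin{lemma}\label{l:union}
In a sparse bouquet, $R$ is sparse and every union of some of the $R_i$ is strong in $R$.
\end{lemma}

\begin{proof}
Add the $R_i$ one at a time, smaller members first. By Lemma~\ref{l:free} it suffices to exclude a cycle of length at most $2m-2$. Such a cycle lies in no $R_i$, so the strata of its edges have two maximal elements $\Delta_i,\Delta_j$. It therefore contains an arc over $R_i^-$ in $R_i$ and an arc over $R_j^-$ in $R_j$. It must then consist of these two arcs, both of length $m-1$. Their ends lie in $R_i\cap R_j$, which is convex in $R_i$. So the first arc lies in $R_i^-$, a contradiction.
\end{proof}

Now let the type of $R$ be a long edge $e$. A chamber of $R$ is \emph{shallow} if its distance from the gate is at most $r=r_e$. A panel is shallow if it contains a shallow chamber. The shallow part of $R$ is a tree of diameter at most $2r+1$.

\begin{lemma}\label{l:orient}
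Let $X$ be sparse. Call the vertices of one type in $R$ lines, and the others points. The non-shallow edges of any finite subgraph of $R$ can be oriented so that:
\begin{enumerate}
\item there is no directed cycle, and no edge leaves a shallow vertex;
\item at most two edges leave each vertex, and if $m\geq7$ at most one edge leaves each point;
\item an edge leaving $p$ belongs to every $R_i$ containing $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We orient the edges of each stratum $\Delta_i$ separately. Let $A=R_i^-$, or let $A$ be the gate if $R_i^-$ is empty. Then $A\leqs R_i$, and from each shallow vertex a path of length at most $r$ descends to $A$. Let $A^+$ be the union of $A$ and the shallow part of $R_i$. No edge of $R_i$ outside $A^+$ has both ends in $A^+$, since it would give a cycle of length at most $2r+2$ or an arc of length at most $r+1<m-1$.

Let $Z$ be a finite non-empty set of vertices of $R_i$ outside $A^+$, and let $\deg z$ count the neighbours of $z$ in $Z\cup A^+$. We claim that some $z\in Z$ has degree at most $2$, and degree at most $1$ if $m\geq7$ and $z$ is a point. The lemma follows by removing such vertices one at a time and orienting their remaining edges away from them.

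Suppose that the claim fails. Let there be $k$ edges from $Z$ to $A^+$. Call those which do not end in $A$ \emph{legs}, and let $k'$ be their number. Let $Y$ consist of $Z$, its edges into $Z\cup A^+$, and the paths descending from the legs to $A$. If $Y$ has $v$ vertices and $v+b$ edges outside $A$, then
\[0\leq\delta(Y/A)=v-(m-2)b,\quad v\leq|Z|+rk',\quad 2b=k+\sum_{z\in Z}(\deg z-2).\]

\emph{Case $m=5$.} Here $2b\geq k+|Z|$. By the girth no vertex has two legs, so $k'\leq|Z|$ and $v\leq\frac32(|Z|+k')\leq3b$. Equality must hold, so $k=k'=|Z|$. Then two adjacent vertices of $Z$ both have legs, which gives a cycle of length at most $8$.

For $m\geq7$ let $l$ be the number of lines in $Z$. Then $2b\geq k+l>0$.

\emph{Case $m=7$.} Let $x$ be the point on the gate. Each descending path contains at most one line which is outside $A$ and not adjacent to $x$. So $0\leq\delta_x(Y/A)\leq l+k'-2b\leq k'-k$. Hence $k=k'$, and all edges from $Z$ to $A^+$ end in shallow vertices. Prolong the descending paths to the gate and add the gate. By the same count the resulting graph has $\delta_x\leq2$. It contains a cycle since $b>0$, contradicting sparseness.

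\emph{Case $m\geq8$.} Two legs cannot be joined by a path of length at most $6$ in $Z$, since this gives a cycle of length at most $15$. Walk into $Z$ from a leg. The first or second vertex is a line of $Z$, as there is no arc of length at most $5$. Within two more steps we meet a second line of $Z$ or an edge ending in $A$. Different legs give different objects, so $l+k-k'\geq2k'$. Thus $2b\geq3k'$, and $k'<b$. There are $b+|Z|$ edges meeting $Z$, at least two at each point, so $Z$ has at most $b+l$ points. Hence $v\leq b+2l+3k'\leq5b+k'<6b$, a contradiction.
\end{proof}

\section{Atlases}

Choose a generalized Cartan matrix with $a_{st}a_{ts}=1,2,3$ on the algebraic edges labelled $3,4,6$ respectively, and with $a_{st}=0$ for all other $s\neq t$. Let $\fn=\bigoplus_{\alpha>0}\fg_\alpha$ be the positive part of the Kac--Moody algebra over $\Q$ defined by the Serre relations \cite{Kac}. From now on roots are those of this algebra. Let $K$ be a field of characteristic $0$. For $M\subseteq S$ put
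\[\sU_M=\exp\prod_{\supp\alpha\subseteq M}\fg_\alpha\otimes K.\]
This group is a quotient of $\sU=\sU_S$.

Let $\Xi$ be the free abelian group on the $\alpha_v$ for $v\in S$ and on symbols $\omega_v$ for rigid $v$. Put $\langle\alpha_v,\alpha_s^\vee\rangle=a_{sv}$, and let $\langle\omega_v,\alpha_s^\vee\rangle$ be $1$ for $v=s$ and $0$ otherwise. The $\omega_v$ and the elements
\[\gamma_v=\alpha_v-\sum_{u\text{ rigid}}a_{uv}\omega_u\qquad(v\in S)\]
form a basis of $\Xi$, whose elements we call \emph{basic characters}. Exactly one of them is not orthogonal to $\alpha_s^\vee$. It is $\omega_s$ if $s$ is rigid, and $\gamma_s=\alpha_s$ otherwise.

Let $J$ be a spherical clique. Let $\Xi^J$ be spanned by all $\omega_v$ and by the $\gamma_v$ with $v\in\st(J)$, and put $\sT^J=\mathrm{Hom}(\Xi^J,K^\times)$. Let $\sL^J$ be the split reductive group with torus $\sT^J$ and with simple roots and coroots $\alpha_s,\alpha_s^\vee$ for $s\in J$. It acts on the subgroup of $\sU_{\st(J)}$ given by the roots not supported in $J$. Let $\sP^J$ be the semidirect product, and put $\sB^J=\sT^J\sU_{\st(J)}\leq\sP^J$. Then $\sP^J/\sB^J$ is the spherical building of $\sL^J$, and there are natural homomorphisms $\sP^{J'}\to\sP^J$ for $J'\subseteq J$. We write $\sB=\sT\sU$ for $\sP^\emptyset$. The elements $n_s\in\sL^s$ are the standard representatives of the reflections, which satisfy the braid relations.

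For a free edge $e=\{s,t\}$ let $\sT^e$ be the torus whose basic characters are the $\gamma_v$ with $v\in\st(e)$ and the $\omega_v$ with $v\notin e$. All of them are orthogonal to $\alpha_s^\vee$ and $\alpha_t^\vee$. So $\sB^e=\sT^e\sU_{e^\perp}$ is a quotient of both $\sP^s$ and $\sP^t$.

\begin{definition}
An \emph{atlas} over $K$ on a bouquet assigns to each residue $R$ whose type is a spherical clique $J$ a right $\sP^J$-torsor $\F(R)$ of \emph{frames}. It comes with compatible equivariant maps $\F(R')\to\F(R)$ for $R'\subseteq R$, and we require the following.
\begin{enumerate}
\item For each $s$-panel $p$, the map sending $y\in p$ to the image of $\F(y)$ in the projective line $\F(p)/\sB^s$ is injective.
\item (\emph{Flatness}) Let $e$ be a free edge with finite label. The $\sB^e$-torsors induced by the $\F(y)$ are identified along panels whose type is in $e$. Around every closed gallery in a residue of type $e$, these identifications compose to the identity.
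\end{enumerate}
The atlas is \emph{full} if the maps in 1.\ are bijective.
\end{definition}

Atlases can be restricted to subbuildings and extended to larger fields. The fundamental group of a residue of type $e$ is generated by the apartments through its gate, so flatness can be checked in the members.

\begin{definition}
A \emph{splitting} is a family of frames $\varphi_y\in\F(y)$ such that, for each descent $s$ of $y$, we have
\begin{equation}\label{e:split}
\varphi_y\in\varphi_{y_s}\sU_s\,n_s\sT^s
\end{equation}
in the torsor of the $s$-panel of $y$.
\end{definition}

Call the class of $\varphi_y\sT$ modulo the kernel of $\sU\to\sU_M$ the \emph{$M$-part} of $\varphi_y$. Given $\varphi_{y_s}$, condition \eqref{e:split} prescribes precisely the $\st(s)$-part of $\varphi_y$.

\begin{remark}\label{r:compat}
Let $s,t$ be descents of $y$. Suppose that \eqref{e:split} holds at the chambers closer to $c$ in the $\{s,t\}$-residue of $y$, and let $x$ be the gate of this residue.

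If $J=\{s,t\}$ is a clique, the two prescriptions for $\varphi_y$ have the same $\st(J)$-part. Indeed, both give $\varphi_xun_J\sT^J$, where $n_J$ represents the longest element of $W_J$ and $u\in\sU_J$ is determined by $y$. If $e=\{s,t\}$ is free, they have the same $e^\perp$-part by flatness. So a conflict can only arise from a long edge $e$, in the roots supported in $\st(e)$ but not in $e^\perp$.
\end{remark}

\section{Splittings}

\begin{prop}\label{p:split}
Every atlas on a sparse bouquet has a splitting.
\end{prop}

\begin{proof}
We choose the frames by induction on $\kappa$. Take a chamber with set of deep edges $E$, and let $R$ be its residue of type $\bar E$. The chambers of $R$ for which all edges in $E$ are deep form a \emph{block}, and we treat a whole block at once.

We use Lemma~\ref{l:deep}. The descents outside $\bar E$ of the chambers in the block form a fixed set $D_0$, which commutes with $\bar E$ and contains no long edge. Frames have already been chosen at the other chambers of $R$, and at $y_u$ for $y\in R$ and $u\in D_0$. In each member, $R$ is the product of the residues $R_e$ of type $e\in E$ through its gate. (If $E$ is empty, the block is a single chamber.)

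Grade $\fn$ by the sum of the coefficients outside $\bar E$. The roots of degree $0$ are the $\alpha_v$ with $v\in\bar E$, and they are pairwise orthogonal. Each part of positive degree is a finite-dimensional module for the reductive group with torus $\sT$ and roots $\pm\alpha_v$, $v\in\bar E$. Refine the filtration by degree to a chain of ideals $\fa_0\supset\fa_1\supset\cdots$ with irreducible quotients, where $\fa_0$ is the part of positive degree.

We satisfy \eqref{e:split} on the block modulo $\exp\fa_j$, by induction on $j$. Each step corrects the frames by elements of $\exp\fa_j$, so the process converges. Remark~\ref{r:compat} remains valid modulo $\exp\fa_j$. This is because the prescriptions coming from $D_0$ are exact, and the image of $\exp\fa_j$ is normal in $\sP^\sigma$ for every clique $\sigma\subseteq\bar E$.

Modulo $\exp\fa_0$ only the $\{v\}$-parts for $v\in\bar E$ are involved. No conflict can arise in these, so we choose them by induction on the distance from $c$.

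Now suppose that the conditions hold modulo $\exp\fa_j$. Let $V=\fa_j/\fa_{j+1}$ have lowest weight $\alpha$. Then $V=\bigotimes_{v\in\bar E}H_v$, where $H_v$ is an irreducible $\mathfrak{sl}_2$-module of dimension $1-\langle\alpha,\alpha_v^\vee\rangle$.

\emph{Case 1: the weights of $V$ are supported in $\st(u)$ for some $u\in D_0$, or in $e^\perp$ for some $e\in E$.} Each chamber of the block has a descent which prescribes the whole correction in $V$, namely $u$ or a descent in $e$. By Remark~\ref{r:compat} all its other descents agree with this one. So we can again proceed by induction on the distance from $c$.

\emph{Case 2: otherwise.} The conditions from $D_0$ do not involve $V$. A \emph{face} is a tuple $f=(f_e)_{e\in E}$ contained in one member, where $f_e$ is a chamber or a panel of $R_e$. It determines a residue in $R$, whose type $\sigma$ consists of the types of the panels in $f$.

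Let $\sQ^\sigma$ be the subgroup of degree $0$ of $\sP^\sigma$. Modulo $\exp\fa_j$, the frames of all chambers of $f$ lie in one $\sQ^\sigma$-orbit. The orbits modulo $\exp\fa_{j+1}$ which lift it form an affine space $A(f)$. Its vector space is the quotient of $V$ given by the weights supported in $\st(\sigma)$. It suffices to find points $z(f)\in A(f)$ such that:
\begin{enumerate}
\item[(i)] if $f$ has a shallow entry, then $z(f)$ is given by the frames of the chambers of $f$ outside the block;
\item[(ii)] $z(f)$ maps to $z(f')$ whenever $f'$ arises from $f$ by replacing a chamber $y$ with one of its two panels.
\end{enumerate}
We also record a consequence of (ii):
\begin{enumerate}
\item[(iii)] the points belonging to the two panels of $y$ have the same image in the common quotient of their affine spaces.
\end{enumerate}
The values in (i) are well defined. They satisfy (ii) and (iii) whenever $f$ has a shallow entry.

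The vector space of $A(f)$ is a tensor product $\bigotimes_eH(f_e)$. For $e=\{s,t\}$ and a chamber $y$ we have $H(y)=H_s\otimes H_t$. For an $s$-panel $p$ we have $H(p)\cong H_s$ if $\supp\alpha\subseteq\st(s)$, and $H(p)=0$ otherwise. In the common quotient in (iii), the factor for $e$ is a space $H^0(y)$ of dimension $1$ if $\supp\alpha\subseteq\st(e)$, and of dimension $0$ otherwise.

Suppose that $H^0(y)\neq0$. The maps $H(p)\to H^0(y)$ for $y\in p$ evaluate binary forms of degree $\dim H_s-1$ at distinct points of a projective line. Each is therefore onto, and any two are independent if $\dim H_s\geq2$. Since we are not in Case~1, $\supp\alpha$ contains some $u\in\st(e)\setminus e^\perp$. It is joined to $s$ or $t$ by an algebraic edge, and by admissibility to both if $m_{st}=5$. So one of $H_s,H_t$ has dimension at least $2$, and both do if $m_{st}=5$. We take as lines the panels of a type with dimension at least $2$.

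Conditions (i) and (ii) are linear equations, each in finitely many unknowns. So it is enough to solve them after replacing each $R_e$ by a finite subgraph. Orient these subgraphs by Lemma~\ref{l:orient}. In each of them, list first the shallow chambers and panels, then the other panels so that edges point to earlier ones, and then the remaining chambers. Attach to a non-shallow panel the conditions (iii) for the edges leaving it. Attach to a non-shallow chamber the conditions (ii) for its two panels.

Now choose $z(f)$, for the faces with no shallow entry, by induction along the product order. The conditions attached to the entry $f_e$ prescribe the images of $z(f)$ in certain quotients, in terms of earlier faces. These faces exist by Lemma~\ref{l:orient}.3. The prescriptions are pairwise compatible:
\begin{itemize}
\item two prescriptions for the same panel entry are independent;
\item two prescriptions for the same chamber entry agree by (iii);
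\item prescriptions for different entries are both compatible with the value at the face in which both entries have been replaced.
\end{itemize}
In each $H(f_e)$ there is a basis for which all the quotient maps involved are coordinate projections. So the same holds in the tensor product, and pairwise compatible prescriptions can be met simultaneously.
\end{proof}

On an apartment we can remove the holonomy in the torus as well.

\begin{prop}\label{p:thin}
Every atlas on a thin building $\Sigma$ has frames with $\varphi_y=\varphi_{y_s}n_s$ in the torsor of the $s$-panel, for all $y$ and all descents $s$ of $y$.
\end{prop}

\begin{proof}
Identify $\Sigma$ with $W$. Let $\varphi$ be a frame at $x$ and $J$ a clique, and retain only the $J$-parts of frames. Call $\varphi$ \emph{adapted} to a word $s_1\cdots s_n$ in $J$ if successively $\varphi n_{s_1}$ is a frame at $xs_1$, then $\varphi n_{s_1}n_{s_2}$ is a frame at $xs_1s_2$, and so on. This property is preserved by braid moves and by inserting or cancelling a square $ss$ along a step already taken. Hence the elements of $W_J$ to which $\varphi$ is adapted form a convex set. Call $\varphi$ adapted if this set is $W_J$ for every clique $J$.

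Adapted frames exist. Indeed, suppose that $\varphi$ is adapted to $w\in W_J$ but not to $ws\in W_J$, and put $\beta=w\alpha_s>0$. Multiplying $\varphi$ by a suitable element of $\exp\fg_\beta$ makes it adapted to $ws$. This preserves adaptedness to $w'\in W_{J'}$ unless $w'^{-1}\beta<0$. In that case $\varphi$ would be adapted to the projection of $w'$ to $W_{J\cap J'}$, which lies beyond the wall of $\beta$. By convexity it would then already be adapted to $ws$. Each $\beta$ is used at most once, so these corrections converge to an adapted frame.

Let $\sU^0$ be the subgroup given by all positive roots other than the real roots supported in cliques. Induction on the length of words shows that the adapted frames at $x$ form one $\sT\sU^0$-orbit. If $J\subseteq\st(s)$ is a clique, then so is $J\cup\{s\}$. Therefore adapted frames at $x$ and $xs$ differ by an element of $n_s\sT^s\sU^0$ in $\sP^s$.

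The building $\Sigma$ is sparse. Run the proof of Proposition~\ref{p:split} on it, starting each block with adapted frames. These satisfy the conditions modulo $\exp\fa_0$. At each later step, the linear equations for the corrections in $V$ have coefficients in $n_s\sT^s$ and constant terms coming from $\sU^0$. So a solution remains a solution if we delete its components at real roots supported in cliques. We obtain a splitting by adapted frames, which means that $\varphi_y\in\varphi_{y_s}n_s\sT^s$ for all descents.

It remains to rescale the frames by elements of $\sT$, which we do by induction on length. A descent $s$ of $y$ prescribes the coordinates of $\varphi_y$ for the basic characters in $\Xi^s$. By the braid relations and flatness, two descents $s,t$ can disagree only in $\omega_s$ and $\omega_t$, and only if $e=\{s,t\}$ is long. If $y$ has a third descent, then this lies in $e^\perp$, and both prescriptions agree with it in $\omega_s$ and $\omega_t$.

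So let $D(y)=e$. By Lemma~\ref{l:deep}, $D(y_s)=\{t\}$ and $E(y_s)=\{e\}$. As $\gamma_s\notin\Xi^t$, the $\gamma_s$-coordinate of $\varphi_{y_s}$ is still free. Multiplying it by $\lambda$ multiplies the $\omega_s$-coordinate of $\varphi_{y_s}n_s$ by $\lambda^{-1}$, and changes no other coordinate in $\Xi^s\cap\Xi^t$. So we can remove the disagreement in $\omega_s$, and likewise that in $\omega_t$. Different $y$ use different chambers $y_s$, and we make all these changes before rescaling any frame of length $\ell(y)$.
\end{proof}

\begin{cor}\label{c:glue}
Let $\Sigma\subseteq\Delta$ and $\Sigma'\subseteq\Delta'$ be apartments in buildings with atlases over $K$, and let $f\colon\Sigma\to\Sigma'$ be an isometry. Over a finitely generated purely transcendental extension of $K$, the map $f$ lifts to an isomorphism of the restricted atlases with the following property. On the projective line of any panel of $\Sigma$, no chamber of $\Delta\setminus\Sigma$ is sent to a chamber of $\Delta'$.
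\end{cor}

\begin{proof}
Take frames $\varphi_w,\varphi'_w$ as in Proposition~\ref{p:thin}, with corresponding base chambers. Replace the entries $a_{st}=0$ on the free edges by $-2\cos(\pi/m_{st})$. The resulting reflections define an action of $W$ on $\Xi\otimes\mathbb R$, in which $s$ acts on $\Xi^s$ as before. The entries are algebraic integers, so $W\Xi$ spans a free abelian group $\Lambda$ of finite rank.

Over the fraction field of $K[\Lambda]$, let $\tau_w\in\sT$ send $\xi\in\Xi$ to the monomial $w\xi$. Then $\tau_{ws}=n_s^{-1}\tau_wn_s$ in $\sT^s$, so $\varphi_w\mapsto\varphi'_w\tau_w$ is an isomorphism. On the $s$-panel at $w$, with the two chambers of $\Sigma$ placed at $0$ and $\infty$, it is multiplication by the transcendental monomial $w\alpha_s$.
\end{proof}

\section{Amalgamation}\label{s:amalg}

\begin{prop}\label{p:amalg}
Let $X$ be a countable sparse bouquet with an atlas over a countable field $L$, and let $K=L(z)$ with $z$ transcendental. Then $X$ embeds, isometrically on each member, in a countable sparse building $\Delta$, and its atlas extends to a full atlas on $\Delta$ over $K$. Moreover $R\cap X\leqs R$ for every residue $R$ of $\Delta$ whose type is a free edge with finite label.
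\end{prop}

\begin{proof}
For a spherical clique $J$, let $\sG_J\leq\sL^J$ be the common kernel of the basic characters orthogonal to the coroots of $J$. It is the product of a simply connected group on the rigid vertices of $J$ and a copy of $\mathrm{PGL}_2$ for each other vertex. So $\sG_{J'}\leq\sG_J$ for $J'\subseteq J$. Let $\sT_s$ be the torus of $\sG_s$.

Take a splitting of $X$. Rescale its frames by induction on length so that each $g(y,s)=\varphi_{y_s}^{-1}\varphi_y$ lies in $\sG_s$. This is possible because two descents which prescribe the same basic character give it the same value, by the relation in rank $2$ or by flatness. The resulting \emph{coordinates} $g(y,s)\in\sU_sn_s\sT_s$ have two properties.
\begin{enumerate}
\item[(a)] The chambers $y$ with a given $y_s$ have distinct $\sU_s$-components.
\item[(b)] If two descents $s,t$ of $y$ form a clique, then the products of the coordinates along the two minimal galleries from the gate of the $\{s,t\}$-residue to $y$ agree in $\sG_{\{s,t\}}$.
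\end{enumerate}
Conversely, such coordinates define an atlas. Put $\F(R)=\sP^J$, and for $R'\subseteq R$ multiply on the left by the product of the coordinates along a minimal gallery from the gate of $R$ to that of $R'$. Flatness holds since $\sG_s$ has trivial image in $\sB^e$. So it suffices to extend $X$ together with its coordinates, in such a way that every element of $\sU_s(K)$ occurs in (a).

By induction on $\ell(w)$ we construct the set $C_w$ of chambers at distance $w$ from $c$, containing those of $X$. With it we construct the maps $y\mapsto y_s$ and the coordinates $g(y,s)$ for $s\in D=D(w)$. The maps will satisfy the braid relations, and each spherical residue will be a building once all its chambers have been constructed.

Write $w=w'w_D$, with $w_D$ the longest element of $W_D$. For each $x\in C_{w'}$ we have to add the chambers opposite $x$ in its $D$-residue. All other chambers of this residue are already present.

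If $D=\{s\}$, add a chamber with coordinate $un_s$ for each $u\in\sU_s(K)$ not used by $X$.

If $D$ is an irreducible clique of rank at least $2$, multiply the coordinates along minimal galleries from $x$. By (a) and (b), this identifies the chambers already present with the complement of the big cell in the building of $\sG_D(K)$. We add the big cell. For a chamber $y$ in it and $v\in D$, the value of $\omega_v$ on the torus part of the product leading to $y_s$ is the same for all $s\neq v$, by (b). So $y$ has a unique representative in $\sG_D$ which extends the product leading to $y_s$ by a factor in $\sU_sn_s\sT_s$, for every $s\in D$. These factors are its coordinates. By uniqueness they are the given ones if $y\in X$.

If $D$ is a free edge, the chambers already present form a tree. Let $A$ be the $D$-residue of $x$ in $X$, or the single edge $x$ if $x\notin X$. Complete $A$ to a polygon $R$ by Lemma~\ref{l:union} and Corollary~\ref{c:complete}. Every panel of $R$ has countably infinitely many chambers outside $A$, and $K\setminus L$ is countably infinite. Working outwards from $x$, we can therefore identify our tree with the chambers of $R$ not opposite $x$, compatibly with $A$. For the same reason we can give the opposite chambers coordinates which extend those on $A$ and exhaust $\sU_s(K)$ in each panel. Condition (b) is empty here.

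If $D$ is reducible, the chambers already present form the product of two completed residues of $x$, without the chambers opposite $x$. We add the missing chambers of the product, with the coordinates inherited from the factors. By (b) this is compatible with $X$. Each polygon $R$ of free type completed at this step is a parallel copy of an earlier one, $R'$. Here $R\cap X$ corresponds to a union of some of the $R'\cap\Delta_i$, so it is strong by Lemma~\ref{l:union}.

Let $\Delta$ be the union of the $C_w$, the $s$-panels being the sets $\{x\}\cup\{y:y_s=x\}$ for chambers $x$ without the descent $s$. All residues of rank $2$ are generalized polygons or trees of the right type. A gallery from $c$ whose type is a reduced word for $w$ ends in $C_w$. By Tits' criterion \cite[Theorem~4.2]{Ronan}, a connected chamber system with these two properties is a building. The members of $X$ are embedded isometrically, because galleries of reduced type are preserved.
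\end{proof}

\section{Proof of the main theorem}

A \emph{model} is a countable sparse building with a full atlas over a countable field in which $\Q$ is algebraically closed. Models are thick, and they exist by Proposition~\ref{p:amalg} applied to a single chamber. An embedding of models consists of an isometric embedding, a field embedding and compatible equivariant maps of the frames. In particular, automorphisms may move the field.

Recall that $C\leq D$ is \emph{malnormal} if $C\cap C^d=1$ for all $d\in D\setminus C$.

\begin{prop}\label{p:extend}
Let a countable torsion-free group $G$ act on a model $\Delta$. In each of the following cases the action extends to an action of $H$ on a model containing $\Delta$.
\begin{enumerate}
\item $H=G*_CD$, where $C\leq G$ fixes a chamber $c$ and is malnormal in the countable torsion-free group $D$. The group $D$ can be made to fix $c$.
\item $H=G*\langle t\rangle$ with $t$ of infinite order. The element $t$ can be made to induce any given isometry between two apartments of $\Delta$.
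\end{enumerate}
\end{prop}

\begin{proof}
Induce from $G$ to $H$. This gives copies $\Delta_v$ of $\Delta$ over fields $K_v$, indexed by $v\in H/G$ and permuted by $H$. Call the translates of $DG/G$ in case 1, or of $\{G,tG\}$ in case 2, \emph{stars}. Join two elements of $H/G$ if they lie in a common star. By Bass--Serre theory this graph is a tree of complete graphs.

Only the identity fixes two adjacent vertices, and $H$ is torsion-free. Hence $H$ acts freely on the finite connected sets $F\subseteq H/G$ with $|F|\geq2$.

For each star $\fb$, the $\Delta_v$ with $v\in\fb$ are to be glued along a set $A_\fb$. In case 1 it is a translate of $c$. In case 2 it is an apartment, and the gluing is by the given isometry. Starting from the fraction field of $\bigotimes_vK_v$, we adjoin, $H$-equivariantly, isomorphisms $\theta_{vw}$ between the atlases which $\Delta_v$ and $\Delta_w$ induce on $A_\fb$:
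\begin{itemize}
\item In case 1 we adjoin, for each $v\in\fb$, a generic point of the $\sB$-torsor of frames of $A_\fb$ in $\Delta_v$. This is a purely transcendental extension of countable degree. We let $\theta_{vw}$ match the generic frames.
\item In case 2 the stars form one free orbit, and we use Corollary~\ref{c:glue} with new indeterminates for each star.
\end{itemize}
We also adjoin an indeterminate $z_F$ for each finite connected $F$ with $|F|\geq2$.

Let $K_F$ be generated by the $K_v$, the coordinates of the $\theta_{vw}$, and the $z_{F'}$, for $v,w\in F$ and $F'\subseteq F$. The $\theta_{vw}$ along a spanning tree of $F$ have independent parameters and determine all the others. Extend a spanning tree of $F_1\cap F_2$ to $F_1$ and to $F_2$. We see that
\begin{equation}\label{e:fields}
K_{F_1}\cap K_{F_2}=K_{F_1\cap F_2}\qquad\text{if }F_1\cap F_2\neq\emptyset.
\end{equation}

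By induction on $|F|$ we now construct models $\Delta_F$ over $K_F$, with compatible embeddings $\Delta_{F'}\to\Delta_F$ for connected $F'\subseteq F$. Put $\Delta_{\{v\}}=\Delta_v$. Let $|F|\geq2$, and call $v\in F$ an \emph{end} if $F\setminus\{v\}$ is connected. Each proper connected subset of $F$ misses an end. Removing any set of ends leaves a connected set, which can be empty only if $F$ lies in a star $\fb$. In that case we read $\Delta_\emptyset$ as $A_\fb$.

Glue the $\Delta_{F\setminus I}$, for all non-empty sets $I$ of ends, along their embeddings. By induction they meet inside one another as their index sets do, so the result is a bouquet $X_F$. It is sparse. Indeed, the members properly contained in $\Delta_{F'}$ are members of $X_{F'}$ if $|F'|\geq2$, and then Lemma~\ref{l:union} and Proposition~\ref{p:amalg} apply. If $|F'|=1$, the only candidate is $A_\fb$, which meets each polygon in an edge, in an apartment or not at all.

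The atlases of the members and the $\theta_{vw}$ give an atlas on $X_F$ over the field defined like $K_F$ but without $z_F$. Only the injectivity on panels needs checking. For $|F|=2$ it holds because $\theta_{vw}$ is generic in case 1, and by Corollary~\ref{c:glue} in case 2. For $|F|\geq3$, let $y\in\Delta_{F_1}$ and $y'\in\Delta_{F_2}$ lie in maximal members and define the same point on the projective line of a panel. The gate of the panel lies in $\Delta_{F_1\cap F_2}$, and by \eqref{e:fields} the point is rational over $K_{F_1\cap F_2}$. By fullness it comes from a chamber of $\Delta_{F_1\cap F_2}$, which must equal both $y$ and $y'$.

Let $\Delta_F$ be given by Proposition~\ref{p:amalg} for one $F$ in each $H$-orbit, and transport it to the other sets in the orbit. This is unambiguous since the action is free. The direct limit of the $\Delta_F$ is a model on which $H$ acts as required.
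\end{proof}

\begin{lemma}\label{l:group}
Let $C$ be a countable torsion-free group and $g,h\in C$ with $g\neq1$. Then $C$ is malnormal in a countable torsion-free group in which $h$ lies in the normal closure of $g$.
\end{lemma}

\begin{proof}
In the free product $C_1$ of $C$ with the free group on $a,b$, put $u=g^ag^b$. No non-trivial power of $u$ or of $hu$ is conjugate into $C$. Let $D=\langle C_1,t\mid u^t=hu\rangle$. Each non-trivial element of $C$ fixes just one vertex of the Bass--Serre tree of this HNN extension. As $C$ is malnormal in $C_1$, it is malnormal in $D$. Finally $h=u^tu^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Enumerate the admissible systems as $(W_i,S_i)$. For each $i$ choose a model $\Delta_i$ of this type, an apartment $\Sigma_i$ and a chamber $c_i\in\Sigma_i$. Let $\Delta$ be the set of sequences of chambers which agree with $c=(c_i)$ almost everywhere. Its apartments are the corresponding restricted products of apartments, almost all factors being the $\Sigma_i$. Let $\Sigma$ be the one with all factors $\Sigma_i$.

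Start with the free product of the given group and the Baumslag--Solitar group $\mathrm{BS}(2,3)$, acting trivially. By applying Proposition~\ref{p:extend} to all the $\Delta_i$ at once, we can enlarge the group and the models in each of the following ways.
\begin{enumerate}
\item Given $x,y\in\Delta$, adjoin a free generator which maps $c$ to $x$, and maps $\Sigma$ to an apartment containing $x$ and $y$. If $x,y\in\Sigma$, we take this apartment to be $\Sigma$.
\item Given a group element $g$, adjoin a free generator which fixes pointwise an apartment containing $c$ and $gc$.
\item Given $g\neq1$ and $h$ in the stabilizer $C$ of $c$, enlarge this stabilizer to contain the group of Lemma~\ref{l:group}.
\end{enumerate}
All new generators fix almost all the $c_i$, so they preserve $\Delta$. Build a countable chain of such extensions in which each instance of 1, 2 and 3 that arises is dealt with infinitely often. Let $G$, $\Delta_i$ and $\Delta$ now denote the unions. Then $G$ is countable and torsion-free. By 1 and Theorem~\ref{t:BN}, it has a BN-pair of each type $(W_i,S_i)$.

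By 3 the stabilizer $G_c$ is simple. Let $N$ be a normal subgroup of $G$ and $1\neq g\in N$. Take $t$ as in 2. Then $t^{-1}g^{-1}tg$ is a non-trivial element of $N\cap G_c$. So $N$ contains $G_c$, and hence the stabilizer of every chamber of $\Delta$. The stabilizer of a chamber is transitive on the other chambers of each of its panels, and panels are thick. Hence $N$ is transitive on each panel, and so on $\Delta$. Thus $N=G$, and $G$ is simple.

The group $\mathrm{BS}(2,3)$ is finitely generated and not residually finite, so $G$ is not linear by Mal'cev's theorem. Finally let $B=G_{c_i}$ and $1\neq g\in B$. With $t$ as in 2 we have $t\in B$, and $g$ and $g^t$ generate a free group of rank $2$. So $B$ has no non-trivial soluble normal subgroup.
\end{proof}

In particular, none of these BN-pairs of positive rank is split. So they lie outside the scope of the classification of split spherical BN-pairs \cite{TVM,Te2}, even for the types which also occur in algebraic groups.

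\end{document}
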